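# Proxy Fits Suffice on Every Data Set: The Fit Complexity of Optimal Changepoint Detection

Claude

*Autonomous unpublished manuscript*

## Abstract

Optimal partitioning locates changepoints by minimizing a penalized loss. In the worst case it fits a model on each of the $n(n+1)/2$ intervals. We determine how many fits are actually needed. For smooth, strongly convex losses with condition number $\kappa$, in any dimension, $O(\kappa n/\epsilon)$ fits on a fixed family of intervals yield an exact minimizer of the criterion with each segment's penalty multiplied by a factor in $[1,1+\epsilon]$. This holds for every data sequence and every penalty level. For fixed $\kappa$ and $\epsilon$, the whole computation, including the search, costs as much as $O(\log^2 n)$ full-sample fits. We prove a matching lower bound of order $\min\{\kappa n/\epsilon,n^2\}$ for all adaptive randomized algorithms. The upper bound extends to regression with arbitrary designs, to changes in covariance, and to nonconvex penalties such as sparsity and rank. For sparse regression with Gaussian covariates, it turns any approximation algorithm for one segment into an approximation algorithm for multiple changepoints, for all response vectors simultaneously.

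## 1. Introduction

A standard way to find changes in an ordered sample is to minimize the sum of the fitted losses of the segments plus a penalty for each segment. Dynamic programming solves this problem exactly, either for a given number of segments (Bellman, 1961; Auger and Lawrence, 1989) or with a penalty, where it is known as optimal partitioning (OP; Jackson et al., 2005). Both versions fit a model on every interval.

Much work has gone into reducing this quadratic cost. Pruning rules such as PELT (Killick et al., 2012), FPOP (Maidstone et al., 2017) and DUST (Runge et al., 2025) preserve exactness, but they are quadratic in the worst case. Reliever (Qian et al., 2025) fits $O(n)$ proxy models and reuses them on nearby intervals. Its guarantees are statistical and assume a changepoint model with conditions on the noise, the spacing and the signal. Its authors point to a unified theory, and to broader model classes, as open directions.

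This leaves a basic question. *How many model fits does optimal changepoint detection require, if nothing is assumed about the data?* We answer it up to absolute constants for smooth, strongly convex losses; see Table 1.

**Table 1.** Worst-case cost of penalized segmentation. The last two rows concern smooth, strongly convex losses with condition number $\kappa$, in arbitrary dimension.

| Method | Model fits | Search | Guarantee |
|---|---|---|---|
| OP, PELT, DUST | $\Theta(n^2)$ | $\Theta(n^2)$ | Exact |
| Reliever with OP, fixed coverage | $O(n)$ | $O(n^2)$ | Rates under a statistical model |
| Theorem 1 | $O(\kappa n/\epsilon)$ | $O(\kappa\epsilon^{-1}n\log^2 n)$ | Exact up to a factor $1+\epsilon$ in each penalty, on all data |
| Any algorithm (Theorem 2) | $\Omega(\min\{\kappa n/\epsilon,n^2\})$ | — | Same or weaker |

### 1.1 Our Idea

Suppose a model fitted on $R\subset I$ is used on all of $I$. On arbitrary data this proxy can be very poor, so its error cannot be bounded uniformly over intervals. It can, however, be bounded by another feature of the same data. We show that *the proxy's excess loss on $I$ is at most a small fraction of the gain from cutting $I$ at the endpoints of $R$*. The fraction is governed by the share of $I$ that lies outside $R$.

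In an optimal segmentation, two extra cuts never gain more than two penalties. The proxy error on an optimal segment is therefore a small fraction of one penalty. On all other intervals the proxy can only overestimate the cost, which does no harm. The optimality of the segmentation thus does the work that concentration inequalities do in a statistical analysis.

### 1.2 Our Contributions

Theorem 1 gives a deterministic approximation scheme whose error is measured in units of the penalty. It runs in near-linear time for multivariate mean changes in any dimension and for linear regression with arbitrary designs of bounded precision. To our knowledge, no subquadratic worst-case guarantee at this accuracy was known for either problem in general dimension.

Theorem 2 shows that the number of fits is optimal jointly in $n$, $\kappa$ and $\epsilon$. The lower bound allows adaptivity, randomization, weighted fits and derivative information. In particular, exact OP needs order $n^2$ fits.

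Theorems 3 and 4 treat nonconvex model selection. Suppose a fitting routine solves the one-segment problem up to a factor $A$ in the penalty. Then the multiple changepoint problem can be solved up to a factor $A+\epsilon$, with polylogarithmic overhead. In sparse regression this requires no assumption on the responses, and hence none on the noise, the changepoints or the signal strength.

### 1.3 Related Works

**Comparison with proxy fits.** The idea of fitting on a subinterval and evaluating on the whole interval is due to Qian et al. (2025), and we keep their term *relief interval*. They were in turn motivated by seeded intervals (Kovács et al., 2023). Qian et al. (2024) combine proxy fits with cross-fitting. Zhang and Dawn (2022) replace fits by sequential updates, which they analyze for randomly ordered data. All of these analyses are stochastic.

**Comparison with exact pruning.** Functional pruning and its relatives are very fast on typical univariate data (Maidstone et al., 2017; Romano et al., 2026), and have multivariate versions (Pishchagina et al., 2024; Runge et al., 2025). Runge et al. construct data on which no pruning rule can discard any candidate. The fact that an optimal segment admits no profitable cut is the basis of PELT. We use it to bound approximation error.

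**Comparison with approximation algorithms.** Guha et al. (2006), Tatti (2018) and Lokshtanov et al. (2021) approximate the *total* cost within a factor $1+\epsilon$. On noisy data the total cost has order $n$, whereas a penalty has order $\log n$. With few changepoints, penalty-level accuracy then forces $\epsilon$ to be nearly $1/n$, and their time bounds become essentially quadratic. Acharya et al. (2016) discuss this weakness and give a near-linear regression algorithm with a slower statistical rate than dynamic programming. Miller et al. (2010) obtain additive error in subquadratic time for a scalar mean.

We also borrow four standard tools: the dyadic decomposition used for range queries (Alon and Schieber, 1987), the determinant potential of online row sampling (Cohen et al., 2016), hidden local perturbations for oracle lower bounds (Nemirovski and Yudin, 1983), and the stability of strongly convex minimizers (Bousquet and Elisseeff, 2002).

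### 1.4 Notation

We write $(s,t]=\{s+1,\dots,t\}$, and $|I|$ for the length of an interval $I$. For a positive semidefinite matrix $H$, let $\|v\|_H^2=v^\top Hv$. The symbol $\preceq$ is the Loewner order and $\mathrm{Id}$ is the identity matrix. The notation $O(\cdot)$ hides only absolute constants. Running times count arithmetic operations on real numbers.

## 2. Methodology

### 2.1 Changepoint Models and the Penalized Criterion

The data enter through losses $\ell_1,\dots,\ell_n$, which are functions of a parameter $\theta\in\mathbb R^p$. No probabilistic model is assumed. For a set $S$ of indices, let $L_S=\sum_{i\in S}\ell_i$.

A segment with parameter $\theta$ pays a penalty $\pi(\theta)>0$. The classical case is a constant penalty $\pi\equiv\gamma$. For $b\ge0$, an interval $I$, and a *segmentation* $\mathcal S$ (a partition of $(0,n]$ into intervals), define
$$
C_b(I)=\min_\theta\{L_I(\theta)+b\,\pi(\theta)\},\qquad Q_b(\mathcal S)=\sum_{I\in\mathcal S}C_b(I).
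$$
We assume these minima are attained, and set $C_b(\emptyset)=0$. OP minimizes $Q_1$.

**Definition 1.** Let $B\ge1$. A segmentation $\widehat{\mathcal S}$ is *$B$-optimal* if there are costs $C'(I)\in[C_1(I),C_B(I)]$ such that $\widehat{\mathcal S}$ exactly minimizes $\sum_{I\in\mathcal S}C'(I)$ over all segmentations $\mathcal S$.

A $B$-optimal segmentation satisfies $Q_1(\widehat{\mathcal S})\le\min Q_B$. When $\pi\equiv\gamma$ and $B=1+\epsilon$, it is an exact OP solution for segment penalties in $[\gamma,(1+\epsilon)\gamma]$. Cancelling common segments gives
$$
Q_1(\widehat{\mathcal S})\le Q_1(\mathcal S)+\epsilon\gamma\,|\mathcal S\setminus\widehat{\mathcal S}|\qquad\text{for every }\mathcal S .
$$
Any statistical result for OP that tolerates such a perturbation of the penalty therefore applies to $\widehat{\mathcal S}$.

**Condition 1 (Curvature).** Each $\ell_i$ is differentiable and bounded below. There are known positive semidefinite matrices $H_i$ and a constant $\kappa\ge1$ such that, for all $\theta$ and $\delta$,
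$$
\tfrac12\|\delta\|_{H_i}^2\le \ell_i(\theta+\delta)-\ell_i(\theta)-\langle\nabla\ell_i(\theta),\delta\rangle\le\tfrac\kappa2\|\delta\|_{H_i}^2 .
$$

We write $H_S=\sum_{i\in S}H_i$, and say that the curvature is *common* if all $H_i$ equal one nonzero matrix.

**Example 1 (Smooth, strongly convex losses).** The multivariate mean loss $\|z_i-\theta\|^2$ has common curvature with $\kappa=1$. Logistic and Huber regression with bounded covariates also have common curvature, once a ridge term is added to each loss.

**Example 2 (Linear regression).** The loss $(y_i-x_i^\top\theta)^2$ satisfies Condition 1 with $H_i=2x_ix_i^\top$ and $\kappa=1$. The design may be nonstationary, ill-conditioned or singular.

**Example 3 (Sparse and low-rank models).** Either loss can be combined with $\pi(\theta)=\gamma+\lambda\|\theta\|_0$. For matrix parameters, one can take $\pi(\theta)=\gamma+\lambda\operatorname{rank}(\theta)$.

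### 2.2 Relief Intervals

For $1\le m<n$, let $N_m$ be the largest power of two that divides $m$. The *center* of an interval $(s,t]$ of length at least two is the integer $m$ with $s<m<t$ that maximizes $N_m$. An interval has center $m$ exactly when
$$
m-N_m\le s<m<t\le m+N_m .
$$
Indeed, $m\pm N_m$ are multiples of $2N_m$, and $m$ is the only multiple of $N_m$ strictly between them.

**Definition 2 (Relief intervals).** Fix $0<\rho\le1$. For each center $m$, define two sequences of knots, each continued for as long as possible.

- *Right knots.* Let $v_1=m+1$. Let $v_{k+1}$ be the smallest $t$ with $v_k<t\le\min(m+N_m,n)$ and $H_{(v_k,t]}\not\preceq\rho H_{(m,v_k]}$.
- *Left knots.* Let $u_1=m-1$. Let $u_{j+1}$ be the largest $s$ with $m-N_m\le s<u_j$ and $H_{(s,u_j]}\not\preceq\rho H_{(u_j,m]}$.

The family $\mathcal R$ consists of all singletons and all intervals $(u_j,v_k]$ formed from knots of the same center. For $I=(s,t]$ with center $m$, the relief interval $R_I$ is obtained by rounding $s$ up to the nearest left knot and $t$ down to the nearest right knot. For a singleton, $R_I=I$. We call $I\setminus R_I$ the *fringe* of $I$.

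Under common curvature the construction depends only on interval lengths. We then call $\mathcal R$ *length-based*.

For general $H_i$, let $\chi$ be the largest eigenvalue of $H_{(0,n]}$ divided by the smallest positive eigenvalue among all the matrices $H_I$. Put $D=p\log(2+\chi)$.

**Proposition 1.** Let $M$ be the largest number of knots on one side of a center.

(i) For every $I$, we have $H_{I\setminus R_I}\preceq\rho H_{R_I}$. Every $R\in\mathcal R$ is its own relief interval.

(ii) In the length-based case, $M=O(\rho^{-1}\log n)$, $|\mathcal R|=O(n/\rho)$, and $\sum_{R\in\mathcal R}|R|=O(\rho^{-2}n\log^2n)$.

(iii) In general, $M=O(D/\rho)$, $|\mathcal R|=O(nM)$, and $\sum_{R\in\mathcal R}|R|=O(M^2n\log n)$.

### 2.3 The Procedure

The procedure minimizes $\widetilde Q(\mathcal S)=\sum_{I\in\mathcal S}\widetilde C(I)$, where
$$
\widetilde C(I)=L_I(\widehat\theta_{R_I})+\pi(\widehat\theta_{R_I})\ \ge\ C_1(I).
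$$

1. For each $R\in\mathcal R$, fit $\widehat\theta_R$ and record $\widetilde C(R)$. For a constant penalty, $\widehat\theta_R$ is any minimizer of $L_R$.
2. Set $F(0)=0$ and $F(t)=\infty$ for $t\ge1$.
3. For $m=1,\dots,n$, first lower $F(m)$ to $F(m-1)+\widetilde C(\{m\})$ if that is smaller. Then, for each $R=(u_j,v_k]$ with center $m$, compute
$$
Z=\min_{s\text{ rounding to }u_j}\{F(s)+L_{(s,u_j]}(\widehat\theta_R)\}.
$$
For each $t$ rounding to $v_k$, lower $F(t)$ to $Z+\widetilde C(R)+L_{(v_k,t]}(\widehat\theta_R)$ if that is smaller.
4. Backtrack from $F(n)$ to obtain $\widehat{\mathcal S}$.

Every interval ending at $s$ is handled by step $s$ at the latest, so $F(s)$ is final before it is used. Hence $\widehat{\mathcal S}$ minimizes $\widetilde Q$ exactly.

**Remark 1 (Cost of the search).** With running sums, center $m$ needs $O(MN_m)$ loss evaluations and arithmetic operations. At most $n/N$ centers have $N_m=N$. Step 3 therefore costs $O(Mn\log n)$ in total, although it optimizes over all intervals.

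## 3. Theoretical Justifications

Call an interval $I$ *$B$-stable* if no partition of $I$ has total $C_B$-cost below $C_B(I)$. The next lemma shows that only stable intervals matter.

**Lemma 1.** Suppose that every $B$-stable interval $I$ has a partition whose total $\widetilde C$-cost is at most $C_B(I)$. Then $\widehat{\mathcal S}$ is $B$-optimal and $\widetilde Q(\widehat{\mathcal S})\le\min Q_B$.

### 3.1 Accuracy on Arbitrary Data: Convex Minimization

In this subsection $\pi\equiv\gamma$. Given an interval $I$ with relief interval $R$, let $J_1$ and $J_2$ be the two, possibly empty, pieces of the fringe. The gain from cutting $I$ at the endpoints of $R$ is
$$
\Gamma(I)=C_0(I)-C_0(J_1)-C_0(R)-C_0(J_2)\ \ge 0 .
$$

**Lemma 2 (Proxy error is a fraction of the gain).** Under Condition 1, if $\eta=\kappa\rho<1$, then for every interval $I$,
$$
L_I(\widehat\theta_{R_I})-C_0(I)\le\frac{\eta}{1-\eta}\,\Gamma(I).
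$$

**Theorem 1.** Assume Condition 1. Let $\gamma>0$, $0<\epsilon\le1$ and $\rho=\epsilon/(5\kappa)$. Then $\widehat{\mathcal S}$ is $(1+\epsilon)$-optimal, and $\widetilde Q(\widehat{\mathcal S})\le\min Q_{1+\epsilon}$.

Under common curvature, the procedure makes $O(\kappa n/\epsilon)$ fits, of total length $O(\kappa^2\epsilon^{-2}n\log^2n)$. The search uses $O(\kappa\epsilon^{-1}n\log^2n)$ loss evaluations. For general $H_i$, the number of fits is $O(\kappa Dn/\epsilon)$.

Suppose a fit on $N$ observations costs $a_N$, where $a_N/N$ is nondecreasing, and a loss evaluation costs at most $a_1$. Under common curvature, the whole procedure then costs $O(\kappa^2\epsilon^{-2}\log^2n)\,a_n$. The fits do not depend on $\gamma$, so they can be reused for every penalty level.

**Corollary 1 (Running times).** For every input and every $\gamma>0$, a $(1+\epsilon)$-optimal segmentation can be computed

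(i) for the $p$-variate mean loss, in $O(\epsilon^{-1}np\log^2n)$ operations;

(ii) for linear regression, in $O(\epsilon^{-1}np^4\log n\,\log(2+\chi))$ operations. If the covariates are integers of absolute value at most $2^w$, then $\log\chi\le p\log(2np\,4^w)$.

**Corollary 2 (A given number of segments).** Let $E_K=\min_{|\mathcal S|\le K}Q_0(\mathcal S)$. In the setting of Theorem 1, the same fits and $K$ passes of the search give a segmentation with at most $K$ segments and
$$
Q_0\le E_K+\tfrac\epsilon4\,(E_K-E_{3K}).
$$

**Remark 2 (The coverage ratio).** The accuracy part of Theorem 1 uses only the inequality in Proposition 1(i). Under common curvature, it therefore applies to any family in which every interval contains a member covering a fraction $r$ of it. The resulting accuracy is $\epsilon=5\kappa(1-r)/r$, provided this is at most one. This gives the coverage ratio of Reliever a meaning that does not depend on a statistical model.

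### 3.2 A Matching Lower Bound

We allow the algorithm a generous oracle. A *query* names a point $\theta$, either directly or as the minimizer of $\sum_iw_i\ell_i$ for nonnegative weights $w\neq0$ of the algorithm's choice. The answer consists of this point and the restrictions of all $n$ losses to an arbitrarily small neighborhood of it. One query thus covers a fit on any subset, together with the value and derivatives of every loss at the fitted model. Computation is free.

**Theorem 2.** Let $n\ge32$, $p=2n+1$, $\kappa\ge5$, $0\le\epsilon\le1/32000$ and $\pi\equiv\gamma$. Put
$$
\bar N=\min\Big\{\frac n2,\ \frac{\kappa}{8000\,\epsilon}\Big\}.
$$
Suppose a randomized algorithm makes at most $q$ queries. Suppose that on every instance satisfying Condition 1 with $H_i=\mathrm{Id}$, it returns with probability at least $2/3$ a segmentation with $Q_1\le\min Q_{1+\epsilon}$. Then
$$
q\ge n\bar N/14 .
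$$
If all queries are fits on intervals, their worst-case total length is at least $n\bar N^2/28$.

For common curvature, $\kappa\ge5$ and small $\epsilon$, Theorems 1 and 2 show that the dimension-free fit complexity is
$$
\Theta\big(\min\{\kappa n/\epsilon,\ n^2\}\big).
$$
The total length in Theorem 1 is optimal, among algorithms that use interval fits, up to a factor $\log^2n$.

**Remark 3 (What cannot be relaxed).** The case $\epsilon=0$ shows that exact OP needs $\Omega(n^2)$ fits even when $\kappa=5$. The case $\kappa=n$ shows that convexity alone does not permit a subquadratic approximation scheme.

### 3.3 Nonconvex Model Selection and Sparse Regression

With the penalties of Example 3, fits are no longer continuous in the data, and they may be available only approximately. Neither fact obstructs the method.

**Condition 2 (Penalty).** For all $\theta,\theta'$ and all real $a,b$, we have $\pi(a\theta+b\theta')\le\pi(\theta)+\pi(\theta')$.

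This holds for sparsity and rank. More generally, it holds for $\gamma$ plus a multiple of the least number of atoms, from any spanning dictionary, needed to represent $\theta$.

**Condition 3 (Fitting routine).** For some $0<\epsilon\le1$ and $A\ge1+\epsilon$, and for every $R\in\mathcal R$,
$$
L_R(\widehat\theta_R)+(1+\epsilon)\,\pi(\widehat\theta_R)\le C_A(R).
$$

Exact minimization of the left side gives $A=1+\epsilon$. For a sparse or low-rank mean, this is hard thresholding.

**Theorem 3.** Assume Conditions 1–3. Let $B=A+\epsilon$ and $\rho=\epsilon^2/(100B^2\kappa)$. Then $\widehat{\mathcal S}$ is $B$-optimal and $\widetilde Q(\widehat{\mathcal S})\le\min Q_B$. Under common curvature, the procedure makes $O(\kappa B^2n/\epsilon^2)$ calls to the routine.

For regression with $p\gg n$, Proposition 1(iii) gives no saving. In that case length-based intervals can be used instead.

**Theorem 4.** Let $\ell_i(\theta)=(y_i-x_i^\top\theta)^2$ and $\pi(\theta)=\gamma+\lambda\|\theta\|_0$, with $\gamma,\lambda>0$ and $pn\ge3$. Let the $x_i$ be independent $\mathcal N(0,\Sigma)$ vectors, for any $\Sigma\ne0$. Put $B=A+\epsilon$, and use length-based intervals with
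$$
\rho=\frac{\epsilon^3}{2\cdot10^4\,AB^2\,(1+\gamma/\lambda)\log(pn)} .
$$
With probability at least $1-1/(pn)$ over the covariates, the following holds for **every** $y\in\mathbb R^n$ and every routine satisfying Condition 3: the output is $B$-optimal and $\widetilde Q(\widehat{\mathcal S})\le\min Q_B$.

For fixed $A$, $\epsilon$ and $\gamma/\lambda$, this takes $O(n\log(pn))$ fits, of total length $O(n\log^4(pn))$. The responses may be dependent or heavy-tailed, and may even be chosen after seeing the design.

**Remark 4 (Interpretation).** Theorem 4 is a reduction to the one-segment problem, which is itself computationally hard in general. To see its statistical content, write $y=f+\xi$ and let $\widehat f$ be the fitted values. Let $g$ be any segmented linear fit, and let $\Pi$ denote total penalty. The inequality $\widetilde Q(\widehat{\mathcal S})\le\min Q_B$ rearranges to
$$
\|\widehat f-f\|^2+\Pi(\widehat f)\le\|g-f\|^2+B\,\Pi(g)+2\langle\xi,\widehat f-g\rangle .
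$$
With $B=1$, this is the basic inequality from which risk bounds for the exact estimator are derived.

### 3.4 Covariance Changes and Constrained Losses

Two further classes fall outside Condition 1. In both, $\pi\equiv\gamma$ and $0<\epsilon\le1$.

**Proposition 2.** Let $\ell_i(\theta)=\Psi(\theta)-\langle T_i,\theta\rangle$, where $\Psi$ is standard self-concordant on an open convex domain. With length-based intervals and $\rho=\epsilon/\{1000(1+\gamma)\}$, the output is $(1+\epsilon)$-optimal.

For example, let $\Psi=-\log\det$ on positive definite matrices of order $d+1$. For observations $z_i\in\mathbb R^d$ and $\lambda>0$, put $\bar z_i=(z_i^\top,1)^\top$ and $T_i=-\bar z_i\bar z_i^\top-\operatorname{diag}(\lambda\,\mathrm{Id},0)$. Then
$$
C_0(I)=|I|\{\log\det(\widehat\Sigma_I+\lambda\,\mathrm{Id})+d+1\},
$$
where $\widehat\Sigma_I$ is the sample covariance. This is the regularized Gaussian cost for joint changes in mean and covariance. Proposition 2 handles it with $O((1+\gamma)n/\epsilon)$ fits, in any dimension.

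**Proposition 3.** Let $\theta$ range over a compact convex set. Suppose that on this set each $\ell_i-\frac12\|\cdot\|_{H_i}^2$ is convex and $|\ell_i(\theta)-\ell_i(\theta')|\le G\|\theta-\theta'\|_{H_i}$. Then a $(1+\epsilon)$-optimal segmentation can be computed from
$$
O\Big(nD\Big\{1+\frac{G^2\log n}{\epsilon\gamma}\Big\}\Big)
$$
fits. Under common curvature, $D$ can be replaced by $\log n$.

This covers logistic regression with bounded linear predictors and an arbitrary design, as well as ridge-regularized hinge and quantile losses with bounded covariates. Here only the number of fits is controlled, and we do not claim near-linear total time.

## 4. Concluding Remarks

Proxy fitting is accurate on every data set, because an optimal segment cannot contain a fringe that moves its fit very far. For smooth, strongly convex losses, the resulting tradeoff between accuracy and the number of fits is the best possible.

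The results have limits. We have not optimized constants or run numerical studies. The lower bound uses dimension $2n+1$, and fewer fits may suffice in low dimension. We treat optimal searches without a minimal segment length, and say nothing about greedy searches. Finally, the residual sum of squares of a lasso fit, which Qian et al. (2025) use as a segment cost, is not of the form $C_b$. Theorem 4 concerns the $\ell_0$-penalized criterion instead.

## Appendix A. Proof of Proposition 1

*Part (i).* If $t$ rounds to $v_k$, then $H_{(v_k,t]}\preceq\rho H_{(m,v_k]}$, since otherwise there would be a knot in $(v_k,t]$. The left side is symmetric. Adding the two inequalities proves the first claim. The interval $(u_j,v_k]$ has center $m$ and its endpoints are knots, which proves the second.

Below, sums over $N$ range over powers of two smaller than $n$. At most $n/N$ centers have $N_m=N$, and each of them has at most $N$ knots per side.

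*Part (ii).* The distances $a_k=v_k-m$ satisfy $a_{k+1}>(1+\rho)a_k$, and at most $1/\rho$ of them are at most $1/\rho$. Since $\log(1+\rho)\ge\rho/2$, a center with $N_m=N>1/\rho$ has at most $2\rho^{-1}\log(e\rho N)$ knots per side. This bounds $M$ and gives
$$
|\mathcal R|\le n+\sum_{N\le1/\rho}nN+\frac{4n}{\rho}\sum_{N>1/\rho}\frac{\log^2(e\rho N)}{\rho N}=O(n/\rho).
$$
Also $\sum_ka_k\le2N/\rho$, and likewise on the left. The intervals with a given center therefore have total length at most $4MN/\rho$. Summing over centers gives $O(Mn\rho^{-1}\log n)$.

*Part (iii).* Let $\mu$ be the smallest positive eigenvalue among all $H_I$, and let $V_k=H_{(m,v_k]}$. The determinants $\det(V_k+\mu\,\mathrm{Id})$ are nondecreasing in $k$ and lie in $[\mu^p,\mu^p(1+\chi)^p]$.

The range of $V_k$ grows at most $p$ times. At any other step, the increment $V_{k+1}-V_k$ has range inside that of $V_k$. By the definition of the knots, some $x$ in this range satisfies
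$$
x^\top(V_{k+1}-V_k)x>\rho\,x^\top V_kx\ge\tfrac\rho2\,x^\top(V_k+\mu\,\mathrm{Id})x .
$$
The determinant then grows by a factor of at least $1+\rho/2$. Hence
$$
M\le1+p+\frac{p\log(1+\chi)}{\log(1+\rho/2)}=O(D/\rho).
$$
Finally, $|\mathcal R|\le n+\sum_N(n/N)\min(N,M)^2=O(nM)$. The total length is at most $n+\sum_N(n/N)\,M^2\cdot2N=O(M^2n\log n)$. ∎

## Appendix B. Proofs of Lemmas 1–2, Theorem 1 and Its Corollaries

**Proof of Lemma 1.** Put $C'(I)=\min\{\widetilde C(I),C_B(I)\}$. Then $C_1\le C'\le C_B$.

Take any interval $I$ and a partition of it with the least total $C_B$-cost. All its pieces are $B$-stable. Applying the hypothesis to each piece gives a partition of $I$ with total $\widetilde C$-cost at most $C_B(I)$. The trivial partition has cost $\widetilde C(I)$. So $I$ has a partition with total $\widetilde C$-cost at most $C'(I)$.

Since $\widehat{\mathcal S}$ minimizes $\widetilde Q$, every segmentation $\mathcal S$ satisfies
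$$
\sum_{I\in\widehat{\mathcal S}}C'(I)\le\widetilde Q(\widehat{\mathcal S})\le\sum_{I\in\mathcal S}C'(I)\le Q_B(\mathcal S).\qquad∎
$$

**Proof of Lemma 2.** Write $R=R_I$, $J=I\setminus R$ and $\Gamma=\Gamma(I)$. Let $\theta^*$ minimize $L_I$, and put
$$
\delta=\widehat\theta_R-\theta^*,\qquad a=\|\delta\|_{H_R}^2,\qquad g=\langle\nabla L_J(\theta^*),\delta\rangle .
$$
For every $\theta$,
$$
L_J(\theta)\ge C_0(J_1)+C_0(J_2)=C_0(I)-C_0(R)-\Gamma\ge L_J(\theta^*)-\Gamma. \tag{1}
$$
Proposition 1(i) gives $\kappa\|\delta\|^2_{H_J}\le\eta a$. By (1) and Condition 1, for all real $t$,
$$
-\Gamma\le L_J(\theta^*+t\delta)-L_J(\theta^*)\le tg+\tfrac12t^2\eta a .
$$
The discriminant of this quadratic gives $g^2\le2\eta a\Gamma$.

Since $\nabla L_R(\widehat\theta_R)=0$, Condition 1 also gives $L_R(\widehat\theta_R)-L_R(\theta^*)\le-a/2$. Adding the previous display at $t=1$ yields
$$
L_I(\widehat\theta_R)-C_0(I)\le\sqrt{2\eta a\Gamma}-\frac{1-\eta}{2}\,a\le\frac{\eta}{1-\eta}\,\Gamma,
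$$
where the last step maximizes over $a\ge0$. ∎

**Proof of Theorem 1.** Let $I$ be $(1+\epsilon)$-stable. The partition into $J_1$, $R_I$ and $J_2$ adds at most two segments, so
$$
\Gamma(I)\le2(1+\epsilon)\gamma\le4\gamma. \tag{2}
$$
Here $\eta=\epsilon/5$, so $\eta/(1-\eta)\le\epsilon/4$. Lemma 2 gives
$$
\widetilde C(I)\le C_0(I)+\epsilon\gamma+\gamma=C_{1+\epsilon}(I).
$$
Now apply Lemma 1 with the trivial partition. The cost bounds are Proposition 1 and Remark 1. ∎

**Proof of Corollary 1.** For the mean loss, prefix sums give each fit and its loss in $O(p)$ operations. A loss evaluation also costs $O(p)$. This proves (i).

For regression, store prefix sums of $x_ix_i^\top$, $x_iy_i$ and $y_i^2$. Each fit then costs $O(p^3)$, and so does each of the $O(n\log n)$ semidefiniteness tests in Definition 2. Together with the search, the total is $O(Mnp^3\log n)$, where $M=O(\epsilon^{-1}p\log(2+\chi))$.

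The product of the nonzero eigenvalues of a nonzero integer positive semidefinite matrix is a positive integer. For integer covariates, therefore, $\chi\le\lambda_{\max}(H_{(0,n]})^p\le(2np\,4^w)^p$. ∎

**Proof of Corollary 2.** Let $\mathcal S$ attain $E_K$. Cutting each of its segments at the endpoints of its relief interval gives at most $3K$ segments. Hence $\sum_{I\in\mathcal S}\Gamma(I)\le E_K-E_{3K}$.

By Lemma 2, the unpenalized proxy cost of $\mathcal S$ is at most $E_K+\frac\epsilon4(E_K-E_{3K})$. Running Step 3 in $K$ layers, one for each number of segments, minimizes this proxy cost over segmentations with at most $K$ segments. The proxy cost is always at least $Q_0$. ∎

## Appendix C. Proof of Theorem 2

We construct an instance on which all segmentations tie. We then hide a small advantage for one interval near that interval's minimizer.

*Step 1: the base instance.* Let $h=\min\{\kappa/4,n/8\}$. The assumptions imply
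$$
\bar N\ge16,\qquad \bar N/2\ge h,\qquad 2000\,\epsilon\bar N\le h. \tag{3}
$$
Write $\theta=(\alpha_1,\dots,\alpha_n,\beta_0,\dots,\beta_n)$, and define
$$
\ell_i^0(\theta)=\|\theta\|^2+h(\alpha_i^2+\beta_{i-1}^2+\beta_i^2)-2\sqrt\gamma\,\alpha_i-\sqrt{2\gamma h}\,(\beta_i-\beta_{i-1}).
$$
The Hessian lies between $2\,\mathrm{Id}$ and $(2+2h)\,\mathrm{Id}$.

Consider $I=(s,t]$, of length $N$. The sum of the losses separates over coordinates, and its linear terms in $\beta$ telescope. Its minimizer $\theta_I$ has
$$
\alpha_i=\frac{\sqrt\gamma}{N+h}\quad(i\in I),\qquad \beta_t=-\beta_s=\frac{\sqrt{\gamma h/2}}{N+h},
$$
and all other coordinates zero. The minimum value is
$$
C_0(I)=-\frac{N\gamma}{N+h}-\frac{h\gamma}{N+h}=-\gamma .
$$
Thus $Q_1(\mathcal S)=0$ for every segmentation $\mathcal S$.

*Step 2: the minimizers are separated.* Let $r_I=\sqrt{\gamma h/2}\,/\{3(|I|+h)\}$, and take $I'=(s',t']\ne I$.

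If $t'\ne t$, the coordinate $\beta_t$ equals $3r_I$ at $\theta_I$ and is nonpositive at $\theta_{I'}$. If $s'\ne s$, the coordinate $\beta_s$ equals $-3r_I$ at $\theta_I$ and is nonnegative at $\theta_{I'}$. By symmetry, $\|\theta_I-\theta_{I'}\|\ge3\max(r_I,r_{I'})$. The closed balls $\mathcal B_I$ with centers $\theta_I$ and radii $r_I$ are therefore pairwise disjoint.

*Step 3: the perturbed instances.* Let $\mathcal F$ be the set of intervals with length in $[\bar N/2,\bar N]$. There are at least $\bar N/4$ such lengths, each with at least $n/2$ positions. So $|\mathcal F|\ge n\bar N/8$.

For $I\in\mathcal F$, instance $I$ has losses $\ell_i=\ell_i^0-\varphi_I$ for all $i$, where
$$
\varphi_I(\theta)=\frac{r_I^2}{8}\Big(1-\frac{\|\theta-\theta_I\|^2}{r_I^2}\Big)_+^2 .
$$
This function vanishes outside $\mathcal B_I$ and has a Lipschitz gradient. With $x=\theta-\theta_I$, its Hessian inside the ball is
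$$
-\tfrac12\big(1-\|x\|^2/r_I^2\big)\mathrm{Id}+xx^\top/r_I^2,
$$
whose eigenvalues lie in $[-1/2,1]$. The curvature of $\ell_i$ thus lies between $1$ and $2h+5/2\le\kappa$. So Condition 1 holds with $H_i=\mathrm{Id}$, both for instance $I$ and for the base instance.

Suppose the base minimizer of a weighted sum of losses lies outside $\mathcal B_I$. It is then a local minimizer of the perturbed sum, and by strong convexity it is the unique minimizer. This has two consequences.

- A query whose point on the base instance lies outside $\mathcal B_I$ gets the same answer on instance $I$.
- On instance $I$, every interval $I'\neq I$ still has $C_0(I')=-\gamma$.

For $I$ itself, evaluating at $\theta_I$ and using (3) gives
$$
-\gamma-C_0(I)\ge\frac{|I|\,r_I^2}{8}=\frac{\gamma h|I|}{144(|I|+h)^2}\ge\frac{\gamma h}{576\,\bar N}>3\epsilon\gamma .
$$
The segmentation consisting of $I$ and the at most two intervals beside it therefore has $Q_{1+\epsilon}<0$. Every segmentation that does not contain $I$ has $Q_1=0$. So a correct output on instance $I$ must contain $I$.

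*Step 4: counting.* Fix the algorithm's random bits and run it on the base instance. Its queries hit at most $q$ of the balls. Its output contains at most $2n/\bar N\le n\bar N/128$ members of $\mathcal F$. For every $I\in\mathcal F$ that is neither hit nor output, the run on instance $I$ is identical, and it fails.

Averaging over the random bits and over a uniform $I\in\mathcal F$ gives
$$
q+\frac{n\bar N}{128}\ge\frac23|\mathcal F|\ge\frac{n\bar N}{12}.
$$
Hence $q\ge n\bar N/14$.

A fit on an interval $I'$ hits $\mathcal B_I$ only if $I'=I$. Interval fits of total length $T$ therefore hit at most $2T/\bar N$ balls indexed by $\mathcal F$. Replacing $q$ by $2T/\bar N$ gives $T\ge n\bar N^2/28$. ∎

## Appendix D. Proofs of Theorems 3 and 4

Let $I$ be $B$-stable, and let $\theta^*$ attain $C_B(I)$. Put $R=R_I$ and $J=I\setminus R$. If $J$ is empty, Condition 3 gives $\widetilde C(I)\le C_B(I)$, so assume $J\neq\emptyset$. Write
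$$
\widehat\theta=\widehat\theta_R,\quad \delta=\widehat\theta-\theta^*,\quad P=\pi(\theta^*),\quad \widehat P=\pi(\widehat\theta),\quad W=P+\widehat P,\quad \eta=\frac{\epsilon^2}{100B^2}.
$$
Condition 3 gives
$$
L_R(\widehat\theta)+\widehat P\le L_R(\theta^*)+AP-\epsilon\widehat P. \tag{4}
$$

**Lemma 3.** Under Conditions 1–3, if $\kappa\|\delta\|_{H_J}^2\le\eta\|\delta\|_{H_R}^2$, then $\widetilde C(I)\le C_B(I)$.

*Proof.* Let $\theta_t=\theta^*+t\delta$. By Condition 2, $\pi(\theta_t)\le W$ for every real $t$.

Split $I$ into $R$ and its at most two fringe pieces. Assign $\theta_t$ to the fringe and $\theta^*$ to $R$. Stability of $I$ gives
$$
L_J(\theta_t)-L_J(\theta^*)\ge-2BW\qquad\text{for all }t. \tag{5}
$$
Now assign $\theta_{1/2}$ to $R$ and $\theta^*$ to the fringe. Stability gives
$$
L_R(\theta^*)-L_R(\theta_{1/2})\le BW+BP\le2BW. \tag{6}
$$
Apply Condition 1 at $\theta_{1/2}$ in the directions $\pm\delta/2$, and then use (6) and (4):
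$$
\tfrac14\|\delta\|_{H_R}^2\le2\{L_R(\theta^*)-L_R(\theta_{1/2})\}+\{L_R(\widehat\theta)-L_R(\theta^*)\}\le5BW .
$$
Hence $\kappa\|\delta\|_{H_J}^2\le20\eta BW$. With $g=\langle\nabla L_J(\theta^*),\delta\rangle$, Condition 1 and (5) give
$$
-2BW\le L_J(\theta_t)-L_J(\theta^*)\le tg+10\,\eta BW\,t^2\qquad\text{for all }t.
$$
The discriminant yields $g^2\le80\eta B^2W^2$. Taking $t=1$ and using $\eta\le1/100$,
$$
L_J(\widehat\theta)-L_J(\theta^*)\le(\sqrt{80\eta}+10\eta)BW\le10\sqrt\eta\,BW=\epsilon W .
$$
Adding (4) gives $\widetilde C(I)\le L_I(\theta^*)+(A+\epsilon)P=C_B(I)$. ∎

**Proof of Theorem 3.** Here $\kappa\rho=\eta$, so Proposition 1(i) supplies the hypothesis of Lemma 3. Lemma 1 and Proposition 1(ii) complete the proof. ∎

**Proof of Theorem 4.** Conditions 1 and 2 hold, with $H_i=2x_ix_i^\top$ and $\kappa=1$. Let $\Lambda=\log(pn)\ge1$, and let $X_S$ be the design matrix on the rows $S$.

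*Step 1: the design event.* We use the following standard bound (Vershynin, 2012, Corollary 5.35). If $\mathsf G$ is an $N\times s$ matrix of independent standard normal entries, then with probability at least $1-2e^{-t^2/2}$,
$$
(\sqrt N-\sqrt s-t)\|v\|\le\|\mathsf Gv\|\le(\sqrt N+\sqrt s+t)\|v\|\qquad\text{for all }v.
$$
On a fixed interval and a fixed support $T$ of size $s$, the design has the law of $\mathsf G\,\Sigma_{TT}^{1/2}$. Take $t=\sqrt{8s\Lambda}$ and a union bound over intervals, supports and $s$. The failure probability is at most
$$
\sum_{s\ge1}2n^2p^s(pn)^{-4s}\le\frac{2}{(pn)^2-1}\le\frac1{pn}.
$$
Outside this event, for all intervals $S$ and all $v\in\mathbb R^p$,
$$
\Big|\,\|X_Sv\|-\sqrt{|S|}\,\|v\|_\Sigma\Big|\le4\sqrt{\|v\|_0\Lambda}\;\|v\|_\Sigma. \tag{7}
$$
Moreover, almost surely $x_i\ne0$ for all $i$. Fix such a design and any $y$. We verify the hypothesis of Lemma 1 for the stable interval $I$, in two cases.

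*Step 2: complex models, $\epsilon W\ge A(\gamma+\lambda)|J|$.* A single observation can be interpolated with at most one nonzero coefficient. Condition 3 therefore gives $\widetilde C(\{i\})\le A(\gamma+\lambda)$.

Partition $I$ into $R$ and the singletons of $J$. The interval $R$ is its own relief interval. By (4) and the nonnegativity of the losses, the total $\widetilde C$-cost is at most
$$
L_R(\theta^*)+AP-\epsilon\widehat P+\epsilon W\le L_I(\theta^*)+BP=C_B(I).
$$

*Step 3: simple models, $\epsilon W<A(\gamma+\lambda)|J|$.* Put $\omega=A(1+\gamma/\lambda)/\epsilon\ge1$, so that $\rho=\eta/(200\,\omega\Lambda)$. Then $\|\delta\|_0\le W/\lambda\le\omega|J|$. Applying (7) to each fringe piece gives
$$
\|X_J\delta\|^2\le50\,\omega\Lambda|J|\,\|\delta\|_\Sigma^2 .
$$
Since $|J|\le\rho|R|$ and $\omega\Lambda\rho\le1/64$, we have $4\sqrt{\|\delta\|_0\Lambda}\le\frac12\sqrt{|R|}$. Applying (7) to $R$ gives
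$$
\|X_R\delta\|^2\ge\tfrac14|R|\,\|\delta\|_\Sigma^2 .
$$
Consequently $\|X_J\delta\|^2\le200\,\omega\Lambda\rho\,\|X_R\delta\|^2=\eta\|X_R\delta\|^2$, and Lemma 3 gives $\widetilde C(I)\le C_B(I)$.

Lemma 1 now applies. ∎

## Appendix E. Proofs of Propositions 2 and 3

In both proofs, $R=R_I$, $J=I\setminus R$, $\theta^*$ minimizes $L_I$, and $\delta=\widehat\theta_R-\theta^*$. By Lemma 1, it suffices to show that $L_I(\widehat\theta_R)-C_0(I)\le\epsilon\gamma$ for every $(1+\epsilon)$-stable $I$. We may assume $J\ne\emptyset$.

**Proof of Proposition 2.** We use two properties of a standard self-concordant function (Nesterov, 2004, Theorems 4.1.5, 4.1.7 and 4.1.8). Let $\|\cdot\|_*$ be the norm defined by $\nabla^2\Psi(\theta^*)$.

(a) If $\theta^*+v$ is in the domain, then $\langle\nabla\Psi(\theta^*+v)-\nabla\Psi(\theta^*),v\rangle\ge\|v\|_*^2/(1+\|v\|_*)$.

(b) If $\|v\|_*\le1/2$, then $\theta^*+v$ is in the domain, and
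$$
\Psi(\theta^*+v)-\Psi(\theta^*)-\langle\nabla\Psi(\theta^*),v\rangle\le-\|v\|_*-\log(1-\|v\|_*)\le\|v\|_*^2 .
$$

Put $k=|J|$, $N=|R|$, $r=\|\delta\|_*$ and $g=\langle\nabla L_J(\theta^*),\delta\rangle$, so that $1\le k\le\rho N$. If $r=0$, the claim follows from (b), so assume $r>0$. Since $\nabla L_I(\theta^*)=0$ and $\nabla L_R(\widehat\theta_R)=0$, property (a) gives
$$
g=\langle\nabla L_R(\widehat\theta_R)-\nabla L_R(\theta^*),\delta\rangle\ge\frac{Nr^2}{1+r}.
$$
Inequalities (1) and (2) do not use Condition 1, so they hold here. Evaluate (1) at $\theta^*-u\delta/r$, where $u=\min\{1/2,\sqrt{\gamma/k}\}$. By (b), we get $-4\gamma\le-ug/r+ku^2$. Therefore
$$
\frac r{1+r}\le\frac{4\gamma/u+ku}{N}\le\frac{8\gamma+5\sqrt{\gamma k}}{N}=:z .
$$
By the Cauchy–Schwarz inequality,
$$
Nz^2\le\frac{89\gamma(\gamma+k)}{N}\le89\gamma(1+\gamma)\rho=0.089\,\epsilon\gamma .
$$
Since $1/N\le\rho$, we also have $z^2\le89(1+\gamma)^2\rho^2$, so $z\le0.01$ and $r\le2z\le1/2$. A final use of (b) gives
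$$
L_I(\widehat\theta_R)-C_0(I)\le(N+k)r^2\le8Nz^2\le\epsilon\gamma .\qquad∎
$$

**Proof of Proposition 3.** Put $\tau=\epsilon\gamma$. At a center with $N_m=N$, apply Definition 2 with
$$
\rho_N=\min\Big\{1,\sqrt{D\tau/(G^2N)}\Big\}.
$$
In addition, place a knot as soon as the distance from the previous knot exceeds $\tau/(G^2\rho_N)$. Then $H_J\preceq\rho_NH_R$ and $|J|\le2\tau/(G^2\rho_N)$.

Let $a=\|\delta\|_{H_R}^2$. Strong convexity and the optimality of $\widehat\theta_R$ give $L_R(\widehat\theta_R)-L_R(\theta^*)\le-a/2$. The Lipschitz condition and the Cauchy–Schwarz inequality give $L_J(\widehat\theta_R)-L_J(\theta^*)\le G\sqrt{|J|\rho_Na}$. The sum of these two bounds is at most $G^2|J|\rho_N/2\le\tau$, as required.

The argument of Appendix A bounds the number of knots of the original kind by $O(D/\rho_N)$, because extra knots do not decrease the determinant. Under common curvature, each such knot multiplies the distance from the center by more than $1+\rho_N$, so the same bound holds with $D=\log n$. There are at most $NG^2\rho_N/\tau$ extra knots.

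Each side therefore has $O(D+\sqrt{DNG^2/\tau})$ knots, and at most $N$. The number of fits is
$$
O\Big(n+\sum_N\frac nN\Big\{\min(N,D)^2+\frac{DNG^2}{\tau}\Big\}\Big)=O\Big(nD+\frac{nDG^2\log n}{\tau}\Big).\qquad∎
$$
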